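# Relaxation of the Order Parameters in the Superintegrable Chiral Potts Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time dependence of the order parameters of the superintegrable chiral Potts chain after a quantum quench of arbitrary size, and prove an exact law for their decay at late times.

## 1. Introduction

The superintegrable chiral Potts chain is an $N$-state generalization of the Ising chain in a transverse field $\lambda$ [1]. Its ordered state has the magnetizations $\langle Z^r\rangle=(1-\lambda^2)^{r(N-r)/2N^2}$, as conjectured in [2] and derived in [3]. If the field is suddenly changed, this order melts, and one would like to know how.

For the Ising chain the decay rate was found by Calabrese, Essler and Fagotti using free fermions [4]. For interacting integrable Hamiltonians the corresponding problem has remained open; see the account in [5, Section 1.2]. In the sine-Gordon model the rate was obtained for a low density of excitations [6]. Recent work uses Monte Carlo summation of form factors [7] or descriptions of the large-scale dynamics [8]. The time dependence of some other local observables is known exactly in a lattice model of bosons [9] and in the Rule 54 automaton [10]. We know of no interacting integrable Hamiltonian for which the decay law of an order parameter has been proved at arbitrary density.

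In this paper we solve this problem for the chiral Potts chain. We express $M_r(t)=\langle Z^r(t)\rangle$ in the infinite chain as a Fredholm determinant, for any time dependence of the couplings. For a quench to any field $\lambda>0$, with $\nu=r/N<\frac12$ and $\omega=e^{2\pi i/N}$, we deduce that

$$M_r(t)=C\,t^{-\delta_{\lambda,1}\nu(1-\nu)/2}\,e^{\gamma t}\,\bigl[1+O(t^{-\nu})\bigr],\qquad C\ne0,\tag{1}$$

$$\gamma=i\nu\max(\lambda-1,0)+\frac1{2\pi}\int_{|1-\lambda|}^{1+\lambda}\log\bigl[1+(\omega^r-1)\,n(E)\bigr]\,dE,\tag{2}$$

where $n(E)$ is an occupation number defined below. The order parameter thus precesses as it decays. At the self-dual field $\lambda=1$ it also acquires a power of $t$, whose exponent is that of the static magnetization.

The closest earlier work concerns equilibrium. The states that occur lie in Onsager sectors with Ising-like energies, and the difficulty is in the spin operator connecting these sectors. Baxter gave a determinant for its imaginary-time matrix elements on a finite ring [11], and isolated two relations that it satisfies [12]. Iorgov et al. proved that, for generic sector parameters, these relations fix the matrix elements up to a factor [13]. Au-Yang and Perk obtained the magnetization from the eigenvectors associated with the Drinfeld polynomials [14].

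Our determinant is a real-time, infinite-volume counterpart of Baxter's. We derive it from his two relations and the basic representation of $\widehat{\mathfrak{sl}}_2$, without using eigenvectors. The asymptotic analysis adapts ideas from the theory of integrable kernels [15] and the contour deformation of Deift and Zhou [16], and is given in full.

## 2. Quench Protocols and Other Definitions

On each site of a ring of length $L$, let $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and $X|\sigma\rangle=|\sigma-1\rangle$, with $\sigma\in\mathbb Z_N$. Put $\vartheta(\omega^m)=m/N$ for $0\le m<N$, and

$$A=\sum_j\vartheta(Z_jZ_{j+1}^{-1}),\qquad B=\sum_j\vartheta(X_j),\qquad H_\lambda=A+\lambda B.\tag{3}$$

The usual Hamiltonian is $2NH_\lambda$ plus a constant. The operator $X_j^m$ multiplies two adjacent bond variables by $\omega^{m}$ and $\omega^{-m}$, so it changes $A$ by $0$ or $\pm1$. Likewise $(Z_jZ_{j+1}^{-1})^m$ changes $B$ by $0$ or $\pm1$. This gives the Dolan–Grady relations [1]

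$$[A,[A,[A,B]]]=[A,B],\qquad [B,[B,[B,A]]]=[B,A].\tag{4}$$

A *protocol* is a Hamiltonian $\alpha(s)A+\beta(s)B$ on a finite time interval, with $\alpha$ and $\beta$ real and piecewise continuous. If $\mathcal U$ is its evolution operator and $|\Omega\rangle$ is the state with all $\sigma_j=0$, we set

$$M_r=\lim_{L\to\infty}\langle\Omega|\,\mathcal U^\dagger Z_0^r\,\mathcal U\,|\Omega\rangle.\tag{5}$$

By the Lieb–Robinson bound [17] this limit exists, uniformly over protocols with $\int(|\alpha|+|\beta|)$ bounded.

The ordered state at a field $0\le\lambda_0<1$ is prepared adiabatically. Let $\kappa:[0,1]\to[0,1)$ be smooth, equal to $0$ near $0$ and to $\lambda_0$ near $1$. To *start from* $\lambda_0$ means to precede the protocol by the ramp $H_{\kappa(s/T)}$, $0\le s\le T$, and to let $T\to\infty$ in (5). We use this definition because, for $N\ge3$ and $\lambda_0$ near $1$, a level crossing makes the ordered state differ from the ground state [18].

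Next we introduce the matrices

$$a=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b(c)=\frac12\begin{pmatrix}c&1+c\\1-c&-c\end{pmatrix}.\tag{6}$$

With the column $v=(1,-1)^{\mathsf T}$ and the row $w=\frac12(1,1)$, we have

$$b(c)=b(0)+c\,vw,\qquad bv=-\tfrac12v,\qquad wb=\tfrac12w.\tag{7}$$

The Lie algebra $\mathfrak o$ generated by $a$ and $b$ consists of the traceless polynomial matrices that are upper triangular at $c=1$ and lower triangular at $c=-1$. For $c=\cos\theta$, a diagonal conjugation turns $2a$ and $2b$ into $\sigma^z$ and $\sigma^z\cos\theta+\sigma^x\sin\theta$. Hence $\mathfrak o$ is the standard loop realization of the Onsager algebra, for which (4) is a complete set of defining relations [19].

To a protocol we attach the final value $U(c)$ of the solution of

$$i\,\partial_sU=[\alpha(s)a+\beta(s)b(c)]\,U,\qquad U|_{s=0}=1.\tag{8}$$

The matrix $h_\lambda=a+\lambda b$ has eigenvalues $\pm\frac12E_\lambda$, where

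$$E_\lambda^2=1+\lambda^2+2\lambda c.\tag{9}$$

For $0\le\lambda<1$ we have $h_\lambda=G_\lambda(E_\lambda a)G_\lambda^{-1}$, with

$$G_\lambda=\frac1{\sqrt{2E_\lambda(E_\lambda+1+\lambda c)}}\begin{pmatrix}E_\lambda+1+\lambda c&-\lambda(1+c)\\ \lambda(1-c)&E_\lambda+1+\lambda c\end{pmatrix}.\tag{10}$$

Any product $U_0=UG_{\lambda_0}$ is analytic near $I=[-1,1]$, has determinant one, and is triangular at $c=\pm1$ in the same way as the elements of $\mathfrak o$. Its *occupation number* at the field $\lambda>0$ is

$$n(E)=\Bigl[U_0^{-1}\Bigl(\frac12+\frac{h_\lambda}E\Bigr)U_0\Bigr]_{22},\qquad c=\frac{E^2-1-\lambda^2}{2\lambda}.\tag{11}$$

The conjugation just mentioned makes $U_0$ unitary and $h_\lambda$ Hermitian, so $0\le n\le1$ for $c\in I$. For a sudden quench from $\lambda_0$, that is for $U=1$,

$$1-2n=\frac{1+\lambda\lambda_0+(\lambda+\lambda_0)c}{E_\lambda E_{\lambda_0}}.\tag{12}$$

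Finally, Cauchy's formula gives, for $c\notin I$,

$$\chi(c)\equiv\Bigl(\frac{c-1}{c+1}\Bigr)^{\nu}=1-\int_I\frac{d\mu(x)}{c-x},\qquad d\mu=\frac{\sin\pi\nu}{\pi}\Bigl(\frac{1-x}{1+x}\Bigr)^{\nu}dx.\tag{13}$$

This function takes the place of the ratio of the Drinfeld polynomials of two charge sectors. On $L^2(\mu)$ let $J$ be multiplication by $x$, let $|1\rangle$ be the constant function, and let $J'=J+|1\rangle\langle1|$. The resolvents $R=(c-J)^{-1}$ and $R'=(c-J')^{-1}$ both exist off $I$, and

$$R'-R=R'|1\rangle\langle1|R,\qquad\langle1|R'=\chi^{-1}\langle1|R,\qquad \operatorname{tr}(R'-R)=\partial_c\log\chi.\tag{14}$$

Hence, for $f$ analytic near $I$, the operator $f(J')-f(J)$ is of trace class, with trace $\nu[f(1)-f(-1)]$. For any unimodular matrix $U$ analytic near $I$ we may therefore define the Fredholm determinant

$$D(U)=\det W,\qquad W=\bigl[U(J')^{-1}U(J)\bigr]_{22}.\tag{15}$$

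It depends holomorphically on $U$, in the supremum norm on any neighbourhood of $I$. Replacing $U$ by $Ue^{fa}$ replaces $W$ by $e^{f(J')/2}We^{-f(J)/2}$, so that

$$D(Ue^{fa})=e^{\nu[f(1)-f(-1)]/2}\,D(U).\tag{16}$$

## 3. Main Theorem and Supporting Lemmas

**Theorem.** *Let $0<r<N$, $\nu=r/N$ and $0\le\lambda_0<1$. Start from $\lambda_0$, apply any protocol, and put $U_0=UG_{\lambda_0}$.*

*(i) At the end of the protocol,*

$$M_r=\exp\Bigl(i\nu\int\beta(s)\,ds\Bigr)\,D(U_0).\tag{17}$$

*(ii) Let the chain then evolve for a time $t$ with $H_\lambda$, where $\lambda>0$. If $r<N/2$, then (1) and (2) hold as $t\to\infty$, with $n$ given by (11) and the principal branch of the logarithm.*

Values $r>N/2$ are covered by $M_{N-r}=\overline{M_r}$. Since (17) depends on $r$ and $N$ only through $\nu$, the remaining case $r=N/2$ coincides at all times with the Ising chain.

The proof rests on five lemmas. The first three concern part (i).

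**Definition.** Let $\mathfrak U$ be the enveloping algebra of $\mathfrak o$, and let $a_m=c^ma$. A *spin functional* is a linear map $\varphi:\mathfrak U\to\mathbb C$ with $\varphi(1)=1$ such that, for all $x\in\mathfrak U$ and $m\ge0$,

$$\varphi(xa)=0,\qquad\varphi\bigl(xb(b+1)\bigr)=0,\qquad\varphi(a_mx)=-\tfrac\nu2\,[1-(-1)^m]\,\varphi(x).\tag{18}$$

**Lemma 1.** *There is at most one spin functional.*

*Proof.* We use two standard facts about the basic representation of $\widehat{\mathfrak{sl}}_2$, with $c$ as the inverse loop variable.

First, it is generated over $c\,\mathfrak{sl}_2[c]$ by its highest weight vector $1$, subject only to $(cy)^2\,1=0$ for all nilpotent $y\in\mathfrak{sl}_2$. This follows from [20, Corollary 10.4], as these vectors span the $\mathfrak{sl}_2$-module generated by the singular vector. Second, its subspace of $a$-weight zero is spanned by the vectors $a_{m_1}\cdots a_{m_l}\,1$ with all $m_j\ge1$, by the Frenkel–Kac construction [21].

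A spin functional descends to $\mathcal M=\mathfrak U/(\mathfrak Ua+\mathfrak Ub(b+1))$, on which $a$ acts diagonalizably. Filter $\mathfrak o$ and $\mathcal M$ by total degree in $c$. Then $\operatorname{gr}\mathfrak o=\mathbb Ca\oplus c\,\mathfrak{sl}_2[c]$. By (7), the module $\operatorname{gr}\mathcal M$ is generated by a vector killed by $a$ and by $(c\,vw)^2$. Multiples of the matrices $e^{sa}vw\,e^{-sa}$ are dense among the nilpotent matrices, so this vector is killed by $(cy)^2$ for every nilpotent $y$. Thus $\operatorname{gr}\mathcal M$ is a quotient of the basic representation.

By induction on the degree, the weight zero subspace of $\mathcal M$ is spanned by monomials in the $a_m$. The last relation in (18) fixes $\varphi$ on these. For $m=0$ it shows that $\varphi$ vanishes on all other weight spaces. ∎

**Lemma 2.** *Formula (17) holds with $U_0=U$ when the protocol is applied directly to $|\Omega\rangle$.*

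*Proof.* We construct two spin functionals.

By (4) there is a representation $y\mapsto\hat y$ of $\mathfrak o$ with $\hat a=A$ and $\hat b=B$. The map $y\mapsto y_{11}(1)-y_{11}(-1)$ vanishes on commutators, so

$$\pi(y)=\operatorname{ad}\hat y-\nu\,[y_{11}(1)-y_{11}(-1)]$$

is a representation too. Put $\varphi_1(x)=\langle\Omega|\pi(x)Z_0^r|\Omega\rangle$, which is independent of $L$ for large $L$.

The operator $Z_0^r$ commutes with $A$ and changes $B$ by $\nu$ or $\nu-1$. These are Baxter's relations [12], and they give the first two equations in (18). Next, $\hat a_m$ and its adjoint commute with $A$, so they preserve its kernel, which is spanned by the $N$ constant configurations. For large $L$ each term of $\hat a_m$ acts on fewer than $L$ sites and cannot connect two such configurations. Thus $\Omega$ is a left and a right eigenvector of $\hat a_m$, and commutators with $\hat a_m$ have zero expectation. This gives the third equation.

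Now let $\tau(g)=D(g^{-1})$. Its derivatives at the identity define a functional on $\mathfrak U$,

$$\varphi_2(y_1\cdots y_l)=\partial_{s_1}\cdots\partial_{s_l}\,\tau(e^{s_1y_1}\cdots e^{s_ly_l})\big|_{s=0}.$$

As $a$ is constant, $\tau(ge^{sa})=\tau(g)$, which is the first equation in (18). The third follows from (16). By (7), the derivative of $e^{sb(J')}e^{-sb(J)}$ is $e^{-s}\,vw\otimes|1\rangle\langle1|$, so

$$e^{sb(J')}e^{-sb(J)}=1+(1-e^{-s})\,vw\otimes|1\rangle\langle1|.\tag{19}$$

The last term has rank one. Therefore $\tau(ge^{sb})$ is an affine function of $e^{-s}$ and is killed by $\partial_s(\partial_s+1)$. This is the second equation.

By Lemma 1, $\varphi_1=\varphi_2$. Let $\mathcal U^\dagger=e^{is_1\hat y_1}\cdots e^{is_l\hat y_l}$ with $y_j\in\{a,b\}$. Since $A$ and $B$ are each sums of commuting local terms, $\mathcal U^\dagger Z_0^r\,\mathcal U$ has a support bounded independently of the $s_j$. So $e^{-i\nu\int\beta}M_r$ and $D(U)$ are entire functions of the $s_j$, and they have the same Taylor coefficients. A general protocol follows by the Trotter formula, using the uniformity in (5) and the continuity of $D$. ∎

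**Lemma 3.** *Let $U_T$ be the matrix (8) of the ramp, and $U$ that of any protocol. Then*

$$\lim_{T\to\infty}e^{i\nu T\int_0^1\kappa}\,D(UU_T)=D(UG_{\lambda_0}).$$

*Proof.* Rescale time to $s\in[0,1]$ and put $V=G_{\kappa(s)}^{-1}U_T(s)$. Then

$$i\,\partial_sV=(fa+T^{-j}z)\,V\tag{20}$$

with $j=0$. Here $f=TE_{\kappa(s)}+O(1)$ is a scalar, while $z=O(1)$ is off-diagonal and vanishes near $s=0,1$. These bounds hold for all $s$-derivatives, uniformly in a fixed complex neighbourhood of $I$.

Let $y$ be the off-diagonal solution of $E_{\kappa(s)}[a,y]=-z$. Replacing $V$ by $\exp(-T^{-j-1}y)V$ gives an equation of the same form with $j+1$ in place of $j$, and does not change $V$ at $s=0,1$. We do this three times. At $c=\pm1$ the equation is triangular and all the transformations, including $G_{\kappa(s)}$, have unit diagonal. So $f=T(1\pm\kappa)$ there throughout.

Within distance $1/T$ of $I$ the imaginary part of $f$ is bounded. In this region Duhamel's formula gives

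$$U_T=G_{\lambda_0}(1+\varepsilon)\,e^{-i\Phi a},\qquad\Phi=\int_0^1f\,ds,\qquad\varepsilon=O(T^{-3}).$$

By (16), the factor $e^{-i\Phi a}$ exactly cancels the phase in the statement. Integrating the resolvents along the boundary of the region, we find that $\varepsilon(J)$ and $\varepsilon(J')$ have norm $O(T^{-2})$. By (14), their difference has trace norm $O(T^{-1})$. Hence $\varepsilon$ does not contribute to the limit. ∎

We turn to part (ii). Fix $\lambda>0$ and regard $c$ as the function of $E$ given in (11). The preimage of $I$ consists of $I_+=[E_-,E_+]$ and $I_-=-I_+$, where $E_\pm=|1\pm\lambda|$. We write $\check f(E)=f(-E)$ and define

$$\ell(E)=w\,(E+2h_\lambda)=\tfrac12(E+\lambda+1,\;E+\lambda-1),\qquad(p,q)=\ell\,U_0.\tag{21}$$

Then $\ell h_\lambda=\frac12E\ell$ and $\ell v=1$, and the matrix with rows $\ell,\check\ell$ has determinant $-E$. Together with (11) and the triangularity of $U_0$ at $c=\pm1$, this gives

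$$q\check p-p\check q=E,\qquad n=\frac{q\check p}{E},\qquad n+\check n=1,\qquad p(-1-\lambda)=q(1-\lambda)=0.\tag{22}$$

Put $U_t=e^{-ith_\lambda}U_0$. Let $u$ be its second column and let $\bar u_1,\bar u_2$ be the rows of its inverse, so that $W=\bar u_2(J')u(J)$.

**Lemma 4.** *Let $\eta\in\{0,1\}$, and let $f\in L^2(\mu)$ satisfy $Wf=\eta\,\bar u_2(J')v\,|1\rangle$. Put*

$$g=u(J)f,\qquad\Psi(c)=\eta v-\langle1|R(c)\,g,\qquad\psi(E)=\ell(E)\Psi(c).\tag{23}$$

*Then $\psi$ is analytic off $I_+\cup I_-$, and $\psi=\eta+\psi_1/E+O(E^{-2})$ at infinity. Moreover:*

*(i) Near $I_\pm$ there are analytic functions $\epsilon_1,\epsilon_2$ of $c$ such that*

$$\psi=e^{-itE/2}\,(p\,\epsilon_1+q\,\chi\,\epsilon_2).\tag{24}$$

*(ii) If $\eta=0$ and $\psi\equiv0$, then $f=0$.*

*(iii) If $\eta=1$ and $D(U_t)\ne0$, then $\partial_t\log D(U_t)=-\frac i2\psi_1$.*

*Proof.* Expanding (23) at infinity gives $\psi_1=-2\lambda\,w\langle1|g$.

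Since $\bar u_1(J)g=0$, the function

$$\epsilon_1=\bar u_1\Psi=\eta\,\bar u_1v-\langle1|R(c)\,[\bar u_1(c)-\bar u_1(J)]\,g$$

is analytic across $I$. Let $g'=g-\eta v|1\rangle$, so that $\bar u_2(J')g'=0$. From (13) and (14) we have $\chi^{-1}\Psi=\eta v-\langle1|R'g'$. Hence

$$\epsilon_2=\chi^{-1}\bar u_2\Psi=\eta\,\bar u_2v-\langle1|R'(c)\,[\bar u_2(c)-\bar u_2(J')]\,g'$$

is also analytic across $I$. Multiplying $\Psi=U_t\,(\epsilon_1,\chi\epsilon_2)^{\mathsf T}$ by $\ell$ proves (i).

If $\psi\equiv0$, then $\Psi\equiv0$, because $\ell$ and $\check\ell$ are independent for $E\neq 0$. The Cauchy transform of $g\,d\mu$ then vanishes, so $g=0$. As $u$ has no zeros, $f=0$. This proves (ii).

Finally, by (7),

$$\partial_tW=i\lambda\,\bar u_2(J')\,\bigl(vw\otimes|1\rangle\langle1|\bigr)\,u(J).$$

Thus $\operatorname{tr}(W^{-1}\partial_tW)=i\lambda\,w\langle1|g$, which is (iii). ∎

We next convert (24) into an integral equation of Marchenko type.

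**Lemma 5.** *Let $\nu<\frac12$. There is a continuous function $K$, depending only on $\nu$, $\lambda$ and $U_0$, with*

$$K(x)=-\delta_{\lambda,1}\frac{\sin\pi\nu}{\pi x}+O(x^{-1-\nu}),\qquad x\to\infty,\tag{25}$$

*and with the following property. For $t>0$, each $\psi$ of Lemma 4 determines a continuous solution $k\in L^2(0,\infty)$ of*

$$k(x)=\eta K(t+x)+\int_0^\infty K(t+x+y)\,k(y)\,dy,\qquad x\ge0.\tag{26}$$

*If $\eta=0$ and $k=0$, then $\psi\equiv0$. If $\eta=1$, then $i\nu\lambda-\frac i2\psi_1=\gamma+\frac12k(0)$.*

*Proof.* Put $\zeta=\omega^r$ and $d_\pm=1+(\zeta^{\pm1}-1)n$. On $I_\pm$ the values of $d_\pm$ lie on the chord from $1$ to $\zeta^{\pm1}$, which avoids $(-\infty,0]$. We can therefore define

$$F(E)=\Bigl(\frac{E+E_+}{E+E_-}\Bigr)^{\nu}\exp\left[\frac1{2\pi i}\int_{I_+}\log d_+(x)\Bigl(\frac1{x-E}-\frac1{x+E}\Bigr)dx\right].\tag{27}$$

Using $\zeta^{-1}\check d_+=d_-$, we find

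$$F\check F=\chi,\qquad F(x+i0)=d_\pm(x)\,F(x-i0)\quad\text{on }I_\pm.\tag{28}$$

At infinity $F=1+F_1/E+O(E^{-2})$. Since $E_+-E_-=2\min(1,\lambda)$, we have $i\nu\lambda-\frac i2F_1=\gamma$.

We need the size of $F$ at the endpoints. By (22), $\log d_+(E_+)=0$, while $\log d_+(E_-)$ is $0$ for $\lambda<1$ and $2\pi i\nu$ for $\lambda>1$. In the latter case the exponential in (27) cancels the singularity of the prefactor at $-E_-$. So, at every nonzero endpoint,

$$|F|\asymp1\ \text{ near }E=1\pm\lambda,\qquad|F|\asymp|\chi|\ \text{ near }E=-(1\pm\lambda).\tag{29}$$

For $\lambda=1$ the two intervals meet at $E=0$, where $n$ is analytic and $n(0)=\frac12$. The exponent in (27) is then the Cauchy integral over $[-2,2]$ of the even Lipschitz function $\log d_+(|x|)$. It is Hölder continuous of order $\frac12$ on each side of the cut, with values $\pm\frac12\log d_+(0)$ at $\pm i0$. As $d_+(0)=e^{i\pi\nu}\cos\pi\nu$, we obtain near $E=0$

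$$|F|\asymp|E|^{-\nu},\qquad\check F/F=\cos\pi\nu+O(|E|^{1/2})\quad\text{for }\operatorname{Im}E<0.\tag{30}$$

Let $\Sigma_\pm$ be circular arcs in the lower half-plane that join the endpoints of $I_\pm$ from left to right, and let $\Sigma=\Sigma_+\cup\Sigma_-$. We take them so flat that $p$, $q$ and $1/d_\pm$ are analytic in the closed lens between $\Sigma_\pm$ and $I_\pm$. Continuation downward through $I_\pm$ multiplies $\chi$ by $\zeta^{\pm1}$ and $F$ by $d_\pm$. From (22) and (24) we have

$$E\chi\epsilon_2=e^{itE/2}\check p\,\psi-e^{-itE/2}p\,\check\psi.$$

Hence the continuation of $\psi/F$ from the upper half-plane into the lens is

$$\frac\psi F+\rho\,e^{-itE}\,\frac{\check\psi}{\check F},\qquad\rho=\frac{(1-\zeta^{\pm1})\,pq}{E\,d_\pm}\,\frac{\check F}{F}.\tag{31}$$

Let $\phi$ be this function in the two lenses, and $\psi/F$ elsewhere. It is analytic off $\Sigma$.

At distance $\delta$ from the nonzero endpoints $1+\lambda$, $1-\lambda$, $-1-\lambda$ and $\lambda-1$, the zeros in (22) give, respectively,

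$$\chi=O(\delta^\nu),\qquad q\chi=O(\delta^{1-\nu}),\qquad p/\chi=O(\delta^{1-\nu}),\qquad1/\chi=O(\delta^\nu).$$

With (24) and (29), this shows that $\psi/F$ is bounded there and that $\rho=O(\delta^\nu)$. For $\lambda=1$ and $E\to0$ we have $q\chi=O(|E|^{1-2\nu})$, so $\psi/F$ is again bounded. Also $pq/E\to\frac12$, so (30) gives

$$\rho=\mp i\sin\pi\nu+O(|E|^{1/2})\quad\text{on }\Sigma_\pm.\tag{32}$$

Thus $\phi$ is bounded, and Cauchy's formula yields

$$\phi(E)=\eta+\frac1{2\pi i}\int_\Sigma\frac{\rho(s)\,e^{-its}\,\phi(-s)}{s-E}\,ds.\tag{33}$$

Now define

$$K(x)=\frac1{2\pi}\int_\Sigma\rho(s)\,e^{-isx}\,ds,\qquad k(x)=\frac1{2\pi}\int_\Sigma\rho(s)\,e^{-is(t+x)}\,\phi(-s)\,ds.$$

The arcs meet the real axis at nonzero angles, so both integrals are absolutely $O(1/x)$. Each nonzero endpoint contributes $O(x^{-1-\nu})$ to $K$. For $\lambda=1$, by (32), the origin contributes $-\sin(\pi\nu)/(\pi x)+O(x^{-3/2})$. This proves (25).

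For $\operatorname{Im}E>0$, equation (33) reads

$$\phi(E)=\eta+\int_0^\infty k(y)\,e^{iEy}\,dy.$$

Inserting this into the definition of $k$ gives (26), the double integral being absolutely convergent. It also shows that $\eta=0$ and $k=0$ imply $\psi\equiv0$. Finally, (33) gives $\phi=\eta+ik(0)/E+O(E^{-2})$, so that $\psi_1=F_1+ik(0)$ when $\eta=1$. ∎

We can now complete the argument.

*Proof of the Theorem.* Part (i) follows from Lemmas 2 and 3. It shows that $M_r(t)$ is a constant phase times $e^{i\nu\lambda t}D(U_t)$.

For part (ii), put $k_t(x)=t\,k(tx)$. Then (26) holds for $k_t$, with $t$ replaced by $1$ and $K(x)$ replaced by $tK(tx)$. By (25), uniformly for $x\ge1$,

$$tK(tx)=\frac{-\delta_{\lambda,1}\sin\pi\nu+O(t^{-\nu})}{\pi x}.$$

By Hilbert's inequality, the kernel $1/[\pi(1+x+y)]$ has norm at most one on $L^2(0,\infty)$. Our integral operator therefore has norm at most $\sin\pi\nu+O(t^{-\nu})$, which is less than one for large $t$.

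For such $t$, the equation with $\eta=0$ has only the zero solution. By Lemma 5 and Lemma 4(ii), $W$ is injective, so $D(U_t)\ne0$. We may thus take $\eta=1$, and Lemma 4(iii) gives

$$\partial_t\log M_r(t)=\gamma+\frac{k_t(0)}{2t}.\tag{34}$$

The Neumann series shows that $k_t=k_*+O(t^{-\nu})$ in $L^2$, where $k_*$ is the unique $L^2$ solution of

$$k_*(x)=-\delta_{\lambda,1}\frac{\sin\pi\nu}{\pi}\left[\frac1{1+x}+\int_0^\infty\frac{k_*(y)}{1+x+y}\,dy\right].\tag{35}$$

Comparing the two equations at $x=0$ and using the Cauchy–Schwarz inequality, we also have $k_t(0)=k_*(0)+O(t^{-\nu})$.

If $\lambda\ne1$, then $k_*=0$. If $\lambda=1$, let $\mathcal F(z)={}_2F_1(\nu,1-\nu;1;z)$. This function is $O(|z|^{-\nu})$ at infinity and has a logarithmic singularity at $z=1$. Its jump across $z>1$ is $2i\sin(\pi\nu)\,\mathcal F(1-z)$ [22, (15.2.3)]. Cauchy's formula then gives Mehler's identity for $P(x)=\mathcal F(-x)$,

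$$P(x)=\frac{\sin\pi\nu}{\pi}\int_0^\infty\frac{P(y)}{1+x+y}\,dy.$$

Differentiating and integrating by parts, we see that $P'$ solves (35). It is $O(x^{-1-\nu})$, so it lies in $L^2$. Hence $k_*(0)=P'(0)=-\nu(1-\nu)$.

In all cases, (34) becomes

$$\partial_t\log M_r(t)=\gamma-\delta_{\lambda,1}\frac{\nu(1-\nu)}{2t}+O(t^{-1-\nu}).$$

The error is integrable at infinity, and (1) follows. ∎

The amplitude $C$ is determined by (17), but we have not evaluated it in closed form. Writing $1-2n=\cos\Delta$, we obtain from (2) the decay rate

$$-\operatorname{Re}\gamma=-\frac1{4\pi}\int_{|1-\lambda|}^{1+\lambda}\log\Bigl(1-\sin^2\frac{\pi r}N\,\sin^2\Delta\Bigr)\,dE.\tag{36}$$

Unless $n\equiv0$, this is positive and strictly increasing in $r$ for $r<N/2$, and $\operatorname{Im}\gamma>0$. As $r/N\to\frac12$ it tends to the Ising rate of [4]. In the Ising chain the magnetization keeps passing through zero after a quench to $\lambda>1$ [4]. By contrast, for $r\ne N/2$ the theorem shows that $M_r(t)$ has no zeros at late times.

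As an example, take the quench from the fully ordered state to the self-dual field, $\lambda_0=0$ and $\lambda=1$. Then $n=(2-E)/4$, and (2) gives

$$\gamma=\nu\cot\pi\nu-\frac1\pi-\frac i\pi\cot(\pi\nu)\,\log\cos\pi\nu.$$

In particular, for the three-state chain,

$$M_1(t)=C\,t^{-1/9}\exp\left[-\Bigl(\frac1\pi-\frac1{3\sqrt3}\Bigr)t+\frac{i\,t\log2}{\pi\sqrt3}\right]\bigl[1+O(t^{-1/3})\bigr].$$
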